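\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{reduction}{Reduction Rule}
\newenvironment{claimproof}
  {\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\lhd$}}
  {\end{proof}}

\DeclareMathOperator{\fes}{fes}
\DeclareMathOperator{\lef}{left}
\DeclareMathOperator{\rig}{right}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\bdvd}{\textsc{BDVD}\xspace}
\newcommand{\BDVD}{\textsc{Bounded Density Vertex Deletion}\xspace}
\newcommand{\csp}{\textsc{Binary CSP}\xspace}
\newcommand{\coc}{\textsc{Component Order Connectivity}\xspace}
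\newcommand{\problemDef}[3]{\begin{center}
\begin{tabular}{@{}lp{12cm}@{}}
\multicolumn{2}{@{}l}{\textsc{#1}}\\
\textbf{Input:} & #2\\
\textbf{Question:} & #3
\end{tabular}\end{center}}

\title{Bounded-Density Vertex Deletion Parameterized by\\
Feedback Edge Number and Solution Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \BDVD (\bdvd) one has to remove at most $k$ vertices from a graph so that no remaining subgraph has more than $\tau$ edges per vertex.
Raupach et al.\ [MFCS 2026] proved that \bdvd is W[1]-hard for treewidth and feedback vertex number, and asked about the larger parameter feedback edge number.
We answer their question: \bdvd is W[1]-complete for the feedback edge number, even on planar bipartite graphs of maximum degree three.
The hard instances have $\tau<1$ and a large budget, and we show that both features are needed.
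In particular, we solve all instances with $\tau<1$ in $2^{O(k)}n^{O(1)}$ time, on arbitrary graphs and with $\tau$ part of the input.
For every fixed rational $\tau>1$, in contrast, the problem is W[2]-hard with respect to $k$.
Thus both parameters change their behavior at density one, in opposite directions.
\end{abstract}

\section{Introduction}

A densest subgraph, that is, a subgraph with the largest ratio of edges to vertices, can be found in polynomial time.
It is much harder to decide how many vertices must be removed before no dense subgraph is left.
Bazgan et al.~\cite{BNV} formalized this question as \BDVD (\bdvd).
Depending on the target density~$\tau$, it specializes to \textsc{Vertex Cover} ($\tau=0$), \textsc{Feedback Vertex Set} ($\tau=1-1/n$), or \textsc{Pseudoforest Deletion} ($\tau=1$).

Bazgan et al.~\cite{BNV} solved \bdvd on trees in linear time, which raises the question of how far from a tree the input may be.
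The main result of Raupach et al.~\cite{RBHN} is that \bdvd is W[1]-hard for treewidth, and even for treedepth plus feedback vertex number.
They also gave FPT algorithms for vertex integrity and for max leaf number.
Micl\u{a}u\c{s} et al.~\cite{MPP} then proved fixed-parameter tractability for twin cover, W[1]-hardness for distance to cluster, and W[1]-hardness for treedepth plus the budget~$k$ with $1<\tau<2$.
All three papers leave open the \emph{feedback edge number}, the number of edges that must be removed to obtain a forest.
Raupach et al.\ observed that this parameter is tractable for $\tau>1$ and suggested that it may be hard for $\tau<1$.

For $\tau<1$, the task is to cut the graph into trees of bounded size.
Two related problems are known to be hard for the feedback edge number.
The first is the edge deletion variant, which is W[1]-hard even when $k$ is added to the parameter~\cite{BNV}; we will see that \bdvd behaves differently.
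The second is \coc, in which the remaining components must be small but may contain cycles.
The reduction of Hanaka et al.~\cite{HLVY} for this problem represents bins by cliques, joined by weighted paths, and the cliques survive the deletion.
This is impossible when the remaining graph has to be a forest.

With respect to $k$ alone, \bdvd is W[2]-hard in general~\cite{BNV,HKLOS}, and Chandrasekaran et al.~\cite{CCK} reduced \textsc{Set Cover} to the version with vertex costs for every fixed integer $\tau\ge2$.
The case $\tau=1$ can be solved in $3^kn^{O(1)}$ time~\cite{BOO}.
For $\tau=1-1/q$, branching on a forbidden subgraph takes $(q+1)^kn^{O(1)}$ time, but $q$ can be as large as~$n$.
For \coc such a dependence on the component size is presumably unavoidable, as that problem is W[1]-hard for $k$~\cite{DDH}.

\paragraph{Our results.}
Our main result strengthens the hardness of Raupach et al.\ from treewidth and feedback vertex number to feedback edge number.
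We show that \bdvd is W[1]-complete for this parameter, even on planar bipartite graphs of maximum degree three (Theorem~\ref{thm:hard}).
The main ingredient is a weighted path that divides a load between its two ends according to an arbitrary list of options.
These paths use up the whole budget, so the vertices where they meet need no protection by cliques.

Our second result is a $2^{O(k)}n^{O(1)}$-time algorithm for all $\tau<1$ (Theorem~\ref{thm:fpt}).
It shows that the hardness result of Micl\u{a}u\c{s} et al.\ for treedepth plus $k$ does not extend below density one, unless $\mathrm{FPT}=\mathrm{W}[1]$.
Under the same assumption, neither $k$ nor the treedepth can be added to the parameter in our main result (Corollary~\ref{cor:upper}).
Finally, we prove W[2]-hardness for $k$ at every fixed rational $\tau>1$ (Theorem~\ref{thm:w2}).
Table~\ref{tab:results} gives an overview.

\begin{table}[t]
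\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Parameter & $\tau<1$ & $\tau=1$ & $\tau>1$\\
\midrule
feedback edge number & \textbf{W[1]-complete} (Thm.~\ref{thm:hard}) & FPT~\cite{RBHN} & FPT~\cite{RBHN}\\
treewidth $+\,k$ & \textbf{FPT} (Thm.~\ref{thm:fpt}) & FPT~\cite{BOO} & W[1]-hard~\cite{MPP}\\
solution size $k$ & \textbf{FPT} (Thm.~\ref{thm:fpt}) & FPT~\cite{BOO} & W[2]-hard~\cite{BNV,HKLOS},\\
 & & & \textbf{for every fixed $\tau$} (Thm.~\ref{thm:w2})\\
\bottomrule
\end{tabular}
\caption{The complexity of \bdvd by range of the target density. New results are in bold.}
\label{tab:results}
\end{table}

\paragraph{Graph theory \& problem definition.}
Graphs are simple and undirected unless stated otherwise, and $[N]=\{1,\dots,N\}$.
A non-empty graph $H$ has density $\rho(H)=|E(H)|/|V(H)|$.
We write $\rho^*(G)$ for the largest density of a non-empty subgraph of~$G$, or $0$ if $G$ is empty.

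\problemDef{Bounded Density Vertex Deletion}
{An $n$-vertex graph $G$, a budget $k\in\mathbb N$, and a rational $\tau\ge0$.}
{Does some set $S$ of at most $k$ vertices satisfy $\rho^*(G-S)\le\tau$?}

A graph $G$ with $c$ components has feedback edge number $\fes(G)=|E(G)|-|V(G)|+c$.
Its \emph{core} is what remains after repeatedly deleting vertices of degree at most one, and has the same feedback edge number.
A \emph{theta} consists of three internally disjoint paths between two distinct vertices.
A \emph{cactus} is a graph, not necessarily connected, that has no theta as a subgraph.
Every block of a cactus is a vertex, an edge, or a cycle, and a path with both ends on a cycle is contained in that cycle.
We use the standard facts that a graph has treewidth at most two if and only if it contains no subdivision of $K_4$, and that a tree decomposition of width at most two can be found in polynomial time if one exists.

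\paragraph{Parameterized complexity.}
We refer to Cygan et al.~\cite{Book} for the classes FPT, W[1], and W[2].
Running times omit the polynomial dependence on the encoding length of~$\tau$.
We reduce both to and from the following problem.

\problemDef{Binary CSP}
{A \emph{constraint graph} $H$ whose vertices are called variables, a finite domain for each variable, and for each edge $e$ a set $R_e$ of allowed pairs of values.}
{Can the variables be assigned values so that every edge gets an allowed pair?}

\section{Algorithmic Results}\label{sec:algo}

A cycle has density one and a tree on $t$ vertices has density $1-1/t$.
For $\tau<1$, therefore, $\rho^*(G-S)\le\tau$ holds exactly if $G-S$ is a forest whose trees have at most $q=\min\{n,\lfloor1/(1-\tau)\rfloor\}$ vertices.
As in Raupach et al.~\cite{RBHN}, we give each vertex $v$ a positive integer weight $w(v)$, initially one.
A set $S$ is \emph{feasible} if $G-S$ is a forest in which every tree has weight at most~$q$.
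An instance $(G,w,q,k)$ asks for a feasible set of size at most~$k$.
The following rules are essentially theirs as well.

\begin{reduction}\label{rr:heavy}
If $w(v)>q$, then delete $v$ and decrease $k$ by one.
\end{reduction}

\begin{reduction}\label{rr:leaf}
If $w(u)\le q$ and $\deg(u)\le1$, then delete $u$ and add $w(u)$ to the weight of its neighbor, if it has one.
\end{reduction}

The first rule lowers the optimum by exactly one.
The second preserves it, since a feasible set containing $u$ stays feasible when $u$ is replaced by its neighbor, or dropped if it is isolated.
Neither rule increases the feedback edge number, and the total weight stays at most~$n$.
An instance is \emph{reduced} if no rule applies; all degrees are then at least two and all weights at most~$q$.
On a forest the rules delete every vertex, and each use of Rule~\ref{rr:heavy} removes weight at least $q+1$.
This gives the following.

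\begin{observation}\label{obs:forest}
The minimum size of a feasible set of a forest with total weight $W$ is at most $\lfloor W/(q+1)\rfloor$ and can be computed in polynomial time.
\end{observation}

We also need a routine dynamic program.
Statements marked with $\star$ are proved in the appendix.

\begin{lemma}[$\star$]\label{lem:dp}
Given a tree decomposition of width $t\ge1$ of a graph with total weight at most~$n$, the minimum size of a feasible set can be computed in $n^{O(t)}$ time.
\end{lemma}

\subsection{Solution Size}

Our goal is to guess a part of the solution whose removal leaves treewidth at most two.
The first step makes the feedback edge number small.
It uses the greedy branching and the charging argument that Cao~\cite{Cao} gave for \textsc{Feedback Vertex Set}.

\begin{lemma}[$\star$]\label{lem:branch}
Given $G$ and $k$, one can list in $2^{O(k)}n^{O(1)}$ time at most $16^k$ vertex sets with the following property.
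Whenever $|S|\le k$ and $G-S$ is a forest, some listed set $X\subseteq S$ satisfies $\fes(G-X)\le k$.
\end{lemma}

After this step and the reduction rules, the set $B$ of vertices of degree at least three is small.
The difficulty lies in the solution vertices of degree two, which may sit anywhere on long paths.
Call a feasible set \emph{canonical} if it has minimum size and, subject to that, contains as many vertices of $B$ as possible.
The next lemma is the key to the algorithm.
It says that putting light vertices of a canonical set back into the graph creates hardly more than a cactus.

\begin{lemma}\label{lem:exchange}
Let $S$ be canonical and $T\subseteq S\setminus B$.
Then $G_T:=G-(S\setminus T)$ can be turned into a cactus by deleting at most $2w(T)/(q+1)$ edges.
\end{lemma}

\begin{proof}
Let $H$ be a component of $G_T$, and put $T_H=T\cap V(H)$, $t=|T_H|$, and $r=\fes(H)$.
Starting from $H$, repeat the following while there is a theta: \emph{pick} one of its two vertices of degree three and delete two of the three theta edges at that vertex.
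Each step keeps the graph connected.
If there are $g$ steps, then the result is a connected cactus $C$ with $\fes(C)=r-2g$.
It suffices to prove $g\le w(T_H)/(q+1)$ and to sum over all components.

Suppose that $w(T_H)<g(q+1)$, so in particular $g\ge1$.
Let $X$ consist of the picked vertices and of one endpoint of each edge of $C$ outside a fixed spanning tree of $C$.
Then $H-X$ is a forest and $|X|\le g+(r-2g)=r-g$.

The vertices of $T_H$ have degree at most two.
So the forest $H-T_H$ has $|V(H)|-t$ vertices and at least $|E(H)|-2t$ edges, and hence at most $p:=t-r+1$ components.
Each of them is a component of $G-S$.
It follows that
\[
 w(V(H))\le pq+w(T_H)<(p+g)(q+1).
\]
By Observation~\ref{obs:forest}, the forest $H-X$ has a feasible set $Y$ with $|Y|\le p+g-1$.
Thus $X\cup Y$ is feasible for $H$, and its size is at most $(r-g)+(p+g-1)=t$.

Now $(S\setminus T_H)\cup X\cup Y$ is feasible for $G$ and no larger than $S$.
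It contains $S\cap B$ and also a picked vertex, which lies in $B\setminus S$.
This contradicts the choice of $S$.
\end{proof}

In a graph that is close to a cactus, every minimal way of reaching treewidth two is cheap.

\begin{lemma}[$\star$]\label{lem:minimal}
Let $H$ be a graph that can be turned into a cactus by deleting $d$ edges.
If $R$ is an inclusion-minimal vertex set such that $H-R$ has treewidth at most two, then $|R|\le40d$.
\end{lemma}

Heavy vertices are few and therefore cheap to guess, and the two lemmas will show that only few light vertices need to be guessed.
We make no attempt to optimize constants.

\begin{theorem}\label{thm:fpt}
\BDVD with $\tau<1$ can be solved in $2^{O(k)}n^{O(1)}$ time, where $\tau$ is part of the input.
\end{theorem}

\begin{proof}
For each set $X$ from Lemma~\ref{lem:branch} with $\fes(G-X)\le k$, delete $X$, lower the budget by $|X|$, and apply the reduction rules exhaustively.
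Discard instances with negative budget.
The input is a yes-instance if and only if one of the resulting instances is.
So consider a reduced instance $(G,w,q,k')$ with $k'\le k$ and $\fes(G)\le k$.
We have
\[
 \sum_{v\in V(G)}(\deg(v)-2)=2\bigl(|E(G)|-|V(G)|\bigr)\le2k,
\]
and all summands are non-negative.
Hence $|B|\le2k$.

Suppose that this is a yes-instance, and let $S$ be canonical.
The degrees of the vertices of $S$ sum to at most $4k$.
Every tree of $G-S$ has a neighbor in $S$, as $G$ has minimum degree at least two.
So there are at most $4k$ trees, and $w(V(G))\le4kq+w(S)\le5kq$.
The algorithm rejects instances that violate this bound.
Partition $V(G)\setminus B$ into the \emph{levels}
\[
 L_j=\{v\in V(G)\setminus B : q/2^{j+1}<w(v)\le q/2^j\},\qquad j\ge0.
\]
The bound on the total weight gives $|L_j|\le10k\cdot2^j$.

\begin{claim}\label{cl:levels}
There is a set $R\subseteq S\setminus B$ such that $G-(S\cap B)-R$ has treewidth at most two and $|R\cap L_j|\le80k/2^j$ for all $j\ge0$.
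\end{claim}

\begin{claimproof}
Start with the forest $G-S$ and process the vertices of $S\setminus B$ by non-decreasing weight.
Put a vertex back into the graph if the treewidth stays at most two, and add it to $R$ otherwise.
The final graph is $G-(S\cap B)-R$.

Fix $j$ and let $T=S\cap\bigcup_{i\ge j}L_i$.
Then $w(T)\le kq/2^j$, so by Lemma~\ref{lem:exchange} the graph $G_T$ becomes a cactus after at most $2k/2^j$ edge deletions.
The vertices of $T$ are processed first, and afterwards the current graph is $G_T-(R\cap T)$.
It has treewidth at most two.
Putting back any vertex of $R\cap T$ raises the treewidth above two, since this already happened in a subgraph.
Thus $R\cap T$ is inclusion-minimal for $G_T$, and Lemma~\ref{lem:minimal} yields $|R\cap L_j|\le|R\cap T|\le80k/2^j$.
\end{claimproof}

The algorithm enumerates all $B'\subseteq B$ and all $R\subseteq V(G)\setminus B$ that obey the size bounds of the claim.
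Whenever $G-B'-R$ has treewidth at most two, it computes the optimum of this graph by Lemma~\ref{lem:dp}, and accepts if the optimum is at most $k'-|B'|-|R|$.
It clearly accepts only yes-instances, and by Claim~\ref{cl:levels} it accepts all of them.

It remains to count the sets $R$.
For $0<x\le1$, a set of size $N$ has at most $x^{-s}(1+x)^N$ subsets of size at most $s$.
Using $x=4^{-j}$ on level $j$, the number of choices is at most
\[
 \prod_{j\ge0}4^{80kj/2^j}\,e^{10k/2^j}=4^{160k}e^{20k}=2^{O(k)}.\qedhere
\]
\end{proof}

\subsection{Feedback Edge Number}

We next give upper bounds to go with the hardness result of Section~\ref{sec:hardfes}.
Consider a graph $G$ with minimum degree at least two and $\fes(G)\le f$.
Let $B^+$ consist of all vertices of degree at least three and one vertex of every component that is a cycle.
The components of $G-B^+$ are paths, which we call \emph{threads}.
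Each thread is joined to $B^+$ by one edge at either end.
Counting degrees in each component gives $|B^+|\le2f$, and so there are at most $|B^+|+f\le3f$ threads.

For $\tau>1$, the first part of the next theorem was observed by Raupach et al.~\cite{RBHN}.

\begin{theorem}\label{thm:upper}
Let $f=\fes(G)$.
If $\tau\ge1$, then \bdvd can be solved in $4^fn^{O(1)}$ time.
If $\tau<1$, then one can compute in $2^{O(f)}n^{O(1)}$ time a list of $2^{O(f)}$ instances of \csp, each with $O(f)$ variables and constraints and with domains of size $O(n^2)$, such that the input is a yes-instance if and only if one of them is satisfiable.
\end{theorem}

\begin{proof}
$\tau\ge1$:
A minimal subgraph of density above $\tau$ has minimum degree at least two, so we may replace $G$ by its core.
If such a subgraph contains a vertex of a thread, then it contains the entire thread and its neighbors in $B^+$.
Every solution vertex on a thread can thus be moved to $B^+$, and we try all subsets of $B^+$.

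$\tau<1$:
Reduce the instance.
For each thread $P$, compute the minimum size $m_P$ of a feasible set of the path $P$ alone.
If $S$ is a minimum feasible set of $G$, then $c_P=|S\cap V(P)|$ satisfies $m_P\le c_P\le m_P+2$.
The upper bound holds because $S\cap V(P)$ can be replaced by an optimal set for $P$ together with the neighbors of $P$.
We guess $S\cap B^+$ and all numbers $c_P$, subject to the budget.
There are $2^{O(f)}$ guesses.

Let $K$ be the subgraph induced by $B^+\setminus S$ and the threads with $c_P=0$.
Discard the guess unless $K$ is a forest whose trees have weight at most $q$.
For a thread with $c_P\ge1$, let $A_P$ be the set of all pairs $(a,b)$ such that some feasible set of $P$ of size $c_P$ leaves weight $a$ before its first vertex and weight $b$ after its last.
Dynamic programming along $P$ finds $A_P$ in polynomial time.
These end pieces neither close cycles nor connect different trees of $K$.
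So we only have to choose a pair from each $A_P$ such that every tree of $K$, with the end pieces attached to it, has weight at most $q$.

Introduce a variable with domain $A_P$ for each such thread.
For each tree $K'$ of $K$, order the thread ends attached to it, and give each a variable whose values are the integer pairs $(s,s')$ with $w(V(K'))\le s\le s'\le q$.
One constraint says that $s'-s$ is the weight of the chosen end piece.
Another says that $s$ equals the value $s'$ of the preceding end, if there is one.
This instance expresses exactly the remaining condition.
\end{proof}

\begin{corollary}\label{cor:upper}
For arbitrary target densities and $f=\fes(G)$, \bdvd is
\begin{enumerate}
\item in W[1] when parameterized by $f$,
\item solvable in $2^{O(f)}n^{O(1+\sqrt f)}$ time on planar graphs,
\item solvable in $2^{O(f+k)}n^{O(1)}$ time, and
\item fixed-parameter tractable for $f$ plus treedepth.
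\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:upper} we may assume $\tau<1$.

(1) Pad the \csp instances to the same number $\ell=O(f)$ of variables.
For each instance, form the graph on the variable--value pairs in which compatible pairs for distinct variables are adjacent.
The disjoint union of these graphs has a clique of size $\ell$ if and only if some instance is satisfiable.

(2) The $t\times t$ grid has feedback edge number $(t-1)^2$, and taking minors does not increase this number.
A planar graph without a $t\times t$ grid minor has a tree decomposition of width $O(t)$ that can be found in polynomial time~\cite[Chapter~7]{Book}.
Apply Lemma~\ref{lem:dp}.

(3) This follows from Theorem~\ref{thm:fpt}.

(4) Paths in a graph of treedepth $d$ have $O(2^d)$ vertices.
So the reduced instance has $O(f2^d)$ vertices and can be solved by brute force.
\end{proof}

\section{Hardness Results}

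We now give two reductions, one on each side of density one.

\subsection{Feedback Edge Number}\label{sec:hardfes}

Our reduction encodes a circulation in which each arc takes its value from a list.
This intermediate problem is a variant of \textsc{Exact Planar Arc Supply}, which Marx and Pilipczuk~\cite{MP} proved W[1]-hard by a similar encoding of \textsc{Grid Tiling}.
The idea of dividing a load between two bins by cutting weighted paths appears in Hanaka et al.~\cite{HLVY}.
What we need in addition is a path that consists entirely of overweight blocks and yet realizes every list value with only one deletion per block.

Consider a weighted path that is divided into consecutive \emph{blocks}.
A \emph{selection} is a feasible set $S$ of the path with exactly one vertex in each block.
We write $\lef(S)$ for the weight before the first vertex of $S$, and $\rig(S)$ for the weight after the last.

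\begin{lemma}\label{lem:wire}
Let $A$ be a set of $N$ integers with minimum $0$ and maximum $\Delta$, and let $q\ge2\Delta$.
One can construct in polynomial time a weighted path with $N$ blocks, each of weight $q+1$, such that
\begin{enumerate}
\item[(a)] for every $a\in A$, some selection $S$ has $\lef(S)=a$ and $\rig(S)=\Delta-a$, and
\item[(b)] every selection $S$ has $\lef(S)\in A$ and $\rig(S)\ge\Delta-\lef(S)$.
\end{enumerate}
\end{lemma}

We call this path the \emph{wire} for $A$; Figure~\ref{fig:wire} shows an example.

\begin{figure}[t]
\centering
$\begin{array}{c@{\qquad}ccc|ccc|ccc@{\qquad}c}
\lef & \multicolumn{3}{c|}{\text{block 1}} & \multicolumn{3}{c|}{\text{block 2}} & \multicolumn{3}{c}{\text{block 3}} & \rig\\[2pt]
0 & \boxed{1}&2&4 & \boxed{1}&4&2 & \boxed{4}&1&2 & 3\\[2pt]
1 & 1&\boxed{2}&4 & 1&\boxed{4}&2 & 4&\boxed{1}&2 & 2\\[2pt]
3 & 1&2&\boxed{4} & 1&4&\boxed{2} & 4&1&\boxed{2} & 0
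\end{array}$
\caption{The vertex weights along the wire for $A=\{0,1,3\}$ and $q=6$. Each row shows one of the selections from Lemma~\ref{lem:wire}(a), with the deleted vertices boxed.}
\label{fig:wire}
\end{figure}

\begin{proof}
Let $0=a_1<\dots<a_N=\Delta$ be the elements of $A$.
For $t\in[N]$ and $0\le i\le N$, set
\[
 z^t_i=\begin{cases}
 a_{i+1} & \text{if } i\le N-t,\\
 q+1-\Delta+a_i & \text{if } i>N-t.
 \end{cases}
\]
Values of the first kind are at most $\Delta$, and values of the second kind are larger than $\Delta$.
Hence $z^t_i$ is strictly increasing in $i$ and non-decreasing in $t$.
Moreover, $z^t_0=0$ and $z^t_N=q+1$.
Block $t$ consists of the vertices $v^t_1,\dots,v^t_N$ in this order, where $v^t_i$ has weight $z^t_i-z^t_{i-1}\ge1$.

The weight before $v^1_i$ is $z^1_{i-1}=a_i$, and the weight after $v^N_j$ is $q+1-z^N_j=\Delta-a_j$.
For $t<N$, the weight strictly between $v^t_i$ and $v^{t+1}_j$ is
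\begin{equation}\label{eq:gap}
 q+1-z^t_i+z^{t+1}_{j-1}.
\end{equation}

(a) The difference $z^t_i-z^{t+1}_{i-1}$ equals $a_{i+1}-a_i$ if $i\le N-t$, and $a_i-a_{i-1}$ otherwise.
It is positive in both cases, so \eqref{eq:gap} is at most $q$ for $j=i$.
Thus $\{v^1_i,\dots,v^N_i\}$ is a selection, and it realizes~$a_i$.

(b) If $j>i$, then $z^{t+1}_{j-1}\ge z^{t+1}_i\ge z^t_i$, so \eqref{eq:gap} exceeds $q$.
The lower indices of a selection therefore never increase from one block to the next.
If $S$ starts with $v^1_i$ and ends with $v^N_j$, then $j\le i$.
Hence $\lef(S)=a_i$ and $\rig(S)=\Delta-a_j\ge\Delta-a_i$.
\end{proof}

\begin{theorem}\label{thm:hard}
\BDVD is W[1]-complete with respect to the feedback edge number, even on planar bipartite graphs of maximum degree three and with $\tau<1$.
\end{theorem}

\begin{proof}
Membership was shown in Corollary~\ref{cor:upper}.
For hardness, take an instance of \csp whose constraint graph $H$ is bipartite and has $m$ edges.
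We construct in polynomial time an equivalent instance $(G,k,\tau)$ such that $G$ is bipartite, has maximum degree three, satisfies $\fes(G)\le2m$, and is planar whenever $H$ is.
This suffices because \textsc{Grid Tiling}, a special case of \csp on the $t\times t$ grid, is W[1]-hard with respect to $t$~\cite[Theorem~14.28]{Book}.

Let $V_1,V_2$ be the sides of $H$.
We may assume that $H$ has no isolated vertices, that every domain is $\{0,\dots,D-1\}$, and that no set $R_e$ is empty.
Pairs in $R_e$ list the value of the endpoint in $V_1$ first.

We begin with a directed multigraph $\Gamma$ in which every arc $\gamma$ has a list $A_\gamma$.
\begin{itemize}
\item For each edge $e$ of $H$, create two nodes $e^-,e^+$ and an arc from $e^-$ to $e^+$ with list $\{\alpha+D\beta:(\alpha,\beta)\in R_e\}$.
\item For each variable $x$, fix a cyclic order $e_1,\dots,e_d$ of its edges, and add an arc from $e_i^+$ to $e_{i+1}^-$ for each $i\in[d]$, where $e_{d+1}=e_1$.
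These \emph{$x$-arcs} have the list $\{0,1,\dots,D-1\}$ if $x\in V_1$, and the list $\{0,D,\dots,(D-1)D\}$ if $x\in V_2$.
\end{itemize}
The graph $\Gamma$ has no loops, and every node has two arcs in one direction and one in the other.
It has $2m$ nodes, $3m$ arcs, and at most $m$ components.
So its underlying multigraph has feedback edge number at most $2m$.

If $H$ is planar, then fix a drawing and take the cyclic orders clockwise on $V_1$ and counterclockwise on $V_2$.
Surround each variable and its incident half-edges by a thin disc, so that the discs of adjacent variables share one short boundary segment across the middle of their edge $e$.
Orient the boundaries clockwise on $V_1$ and counterclockwise on $V_2$.
The two orientations agree on the shared segment, which we take as the arc from $e^-$ to $e^+$.
The boundaries then form a plane drawing of $\Gamma$.

A \emph{valid circulation} assigns to each arc a value $\varphi(\gamma)\in A_\gamma$ such that inflow equals outflow at every node.

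\begin{claim}\label{cl:circ}
The \csp instance is satisfiable if and only if $\Gamma$ has a valid circulation.
\end{claim}

\begin{claimproof}
Let $e=xy$ with $x\in V_1$, and let the arc from $e^-$ to $e^+$ carry $\alpha+D\beta$, where $(\alpha,\beta)\in R_e$.
Representations in base $D$ are unique.
So flow is conserved at $e^-$ and $e^+$ if and only if the $x$-arcs at both nodes carry $\alpha$ and the $y$-arcs at both nodes carry $D\beta$.
In a valid circulation, all arcs of a variable thus encode the same value, and these values satisfy every constraint.
Conversely, a satisfying assignment defines a valid circulation in this way.
\end{claimproof}

Write $\lo_\gamma=\min A_\gamma$ and $\hi_\gamma=\max A_\gamma$; both lie in $\{0,\dots,D^2-1\}$.
Put $q=2D^2+6$, and for each node $u$ let
\[
 c_u=\sum_{\gamma\text{ enters }u}\hi_\gamma-\sum_{\gamma\text{ leaves }u}\lo_\gamma .
\]
Note that $|c_u|\le2D^2$.
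The \bdvd instance is built as follows.
\begin{enumerate}
\item For each node $u$, create a path $P_u$ on $q-c_u\ge6$ vertices.
\item For each arc $\gamma$, create the wire for $\{a-\lo_\gamma:a\in A_\gamma\}$.
Realize the weight $w(v)$ of each wire vertex $v$ by attaching a pendant path with $w(v)-1\le q$ new vertices.
\item Properly two-color all trees created so far.
The left end of a wire belongs to the tail of its arc, and the right end to the head.
For $i\in[3]$, join the $i$th wire end belonging to $u$ to vertex number $2i-1$ or $2i$ of $P_u$, whichever has the opposite color.
\item Set $\tau=1-1/q$, and let $k=\sum_\gamma|A_\gamma|$ be the total number of blocks.
\end{enumerate}
The graph $G$ is bipartite, has maximum degree three, and has $O(mD^4)$ vertices.
It is a subdivision of the underlying multigraph of $\Gamma$ with pendant paths attached.
Hence $\fes(G)\le2m$, and $G$ is planar if $H$ is.

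For any assignment $\varphi$ of values to the arcs, the definition of $c_u$ gives
\begin{equation}\label{eq:node}
 |V(P_u)|+\sum_{\gamma\text{ leaves }u}\bigl(\varphi(\gamma)-\lo_\gamma\bigr)
 +\sum_{\gamma\text{ enters }u}\bigl(\hi_\gamma-\varphi(\gamma)\bigr)
 =q+\mathrm{out}_\varphi(u)-\mathrm{in}_\varphi(u),
\end{equation}
where $\mathrm{out}_\varphi(u)$ and $\mathrm{in}_\varphi(u)$ are the outflow and inflow at $u$.
By Claim~\ref{cl:circ}, it remains to show that $\Gamma$ has a valid circulation if and only if $(G,k,\tau)$ is a yes-instance.

\medskip
``$\Rightarrow$'':
Let $\varphi$ be a valid circulation.
By Lemma~\ref{lem:wire}(a), the wire of $\gamma$ has a selection that leaves weight $\varphi(\gamma)-\lo_\gamma$ on the left and $\hi_\gamma-\varphi(\gamma)$ on the right.
Let $S$ be the union of these selections.
Then $|S|=k$, and $G-S$ is a forest because every wire is cut.
By \eqref{eq:node}, the component containing $P_u$ has exactly $q$ vertices.
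Every other component lies between two consecutive deleted vertices of a wire or is the pendant path of a deleted vertex, so it has at most $q$ vertices.
Hence $\rho^*(G-S)\le\tau$.

\medskip
``$\Leftarrow$'':
Let $S$ be a solution, so every component of $G-S$ has at most $q$ vertices.
The blocks with their pendant paths are $k$ disjoint trees on $q+1$ vertices each.
Thus $S$ contains exactly one vertex of each of these trees and no other vertex.
If a vertex of $S$ lies on a pendant path, then replace it by the wire vertex to which the path is attached.
The pendant path becomes a component with at most $q$ vertices, and no other component grows.

Now $S$ induces a selection $S_\gamma$ on the wire of each arc $\gamma$.
Set $\varphi(\gamma)=\lo_\gamma+\lef(S_\gamma)$.
By Lemma~\ref{lem:wire}(b), we have $\varphi(\gamma)\in A_\gamma$ and $\rig(S_\gamma)\ge\hi_\gamma-\varphi(\gamma)$.
By \eqref{eq:node}, the component containing $P_u$ has at least $q+\mathrm{out}_\varphi(u)-\mathrm{in}_\varphi(u)$ vertices.
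Therefore $\mathrm{out}_\varphi(u)\le\mathrm{in}_\varphi(u)$ for every node $u$.
Both sides have the same sum over all nodes, so equality holds everywhere and $\varphi$ is a valid circulation.
\end{proof}

The backward direction uses only the sizes of the components.
So \coc is also W[1]-hard for the feedback edge number on planar bipartite graphs of maximum degree three, whereas the degree grows with the parameter in~\cite{HLVY}.

The reductions also control the exponent of $n$.
We state this without appealing to the Exponential Time Hypothesis, for which refutations have recently been reported (see~\cite{KKN}).
Below, $f=\fes(G)$, and each occurrence of $h$ stands for some computable function.

\begin{corollary}
\bdvd can be solved in $h(f)\,n^{o(f)}$ time if and only if instances $I$ of \csp with $m$ constraints can be solved in $h(m)\,|I|^{o(m)}$ time.
If \bdvd on planar graphs can be solved in $h(f)\,n^{o(\sqrt f)}$ time, then cliques of size $t$ can be detected in $h(t)\,n^{o(t)}$ time.
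\end{corollary}

\begin{proof}
Subdivide each constraint with a new variable that is forced to equal one of its endpoints.
This makes the constraint graph bipartite and doubles $m$.
The equivalence now follows from the reduction above and Theorem~\ref{thm:upper}.
For the second statement, the proof of~\cite[Theorem~14.28]{Book} reduces the detection of a $t$-clique in polynomial time to \textsc{Grid Tiling} on the $t\times t$ grid, and our reduction then gives $f\le4t^2$.
\end{proof}

\subsection{Solution Size}

Theorem~\ref{thm:fpt} and the algorithm for \textsc{Pseudoforest Deletion}~\cite{BOO} make \bdvd fixed-parameter tractable in $k$ for all $\tau\le1$.
We show that hardness starts immediately above one.
The reduction follows the scheme that Chandrasekaran et al.~\cite{CCK} used for integers $\tau\ge2$: vertices are saturated by subgraphs of density exactly $\tau$ and linked by gadgets that are slightly too dense.
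To cover all rationals, we replace their binary trees by cycles with evenly spread attachments.

\begin{theorem}\label{thm:w2}
For every fixed rational $\tau>1$, \BDVD is W[2]-hard with respect to $k$.
\end{theorem}

\begin{proof}
Write $\tau=a/b$ in lowest terms.
Ruci\'nski and Vince~\cite[Theorem~1]{RV} showed that for all integers $\nu,\mu$ with $1\le\nu-1\le\mu\le\binom\nu2$ there is a graph with $\nu$ vertices and $\mu$ edges that is a densest subgraph of itself.
Taking for $\nu$ a large multiple of $b$, we obtain a fixed graph $J$ with $\rho(J)=\rho^*(J)=\tau$.
Call one of its vertices the \emph{terminal}.

We reduce from the W[2]-hard problem \textsc{Hitting Set}~\cite{Book}: given a family $\mathcal F$ of non-empty subsets of a set $U$, do some $k$ elements meet every member of $\mathcal F$?
Let $L\ge3$ be the smallest integer with $L(\tau-1)\ge|U|$ and $La\equiv-1\pmod b$.
Then $L=O(|U|)$, and $M=L(\tau-1)+1/b$ is an integer.
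We keep the budget $k$ and construct $G$ as follows.
\begin{enumerate}
\item For each $u\in U$, create a copy $J_u$ of $J$.
\item For each $F\in\mathcal F$, create a cycle $C_F$ on $L$ vertices and $M-|F|$ private copies of $J$.
These and the copies $J_u$ with $u\in F$ are the $M$ \emph{copies of $F$}.
\item Join the terminal of each copy of $F$ to one vertex of $C_F$, so that the $i$th vertex of $C_F$ receives $\lfloor iM/L\rfloor-\lfloor(i-1)M/L\rfloor$ of these edges.
\end{enumerate}
The last expression has period $L$ in $i$, so any $\ell$ consecutive vertices of $C_F$ receive fewer than $\ell M/L+1$ edges.
The \emph{surplus} of a vertex set $Y$ is $|E(G[Y])|-\tau|Y|$.
A set is a solution if and only if it has size at most $k$ and meets every set of positive surplus.

\medskip
``$\Rightarrow$'':
Delete the terminal of $J_u$ for each element $u$ of a hitting set, and let $Y$ be a set of remaining vertices.
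Split the surplus of $Y$ among the copies of $J$ and the cycles, counting each edge from Step~3 with its cycle.
A copy of $J$ contributes at most zero.
A cycle contained in $Y$ has lost an adjacent terminal, so it contributes at most $L+(M-1)-\tau L=1/b-1\le0$.
Every other cycle meets $Y$ in disjoint paths.
Such a path on $\ell<L$ vertices contributes less than
\[
 (\ell-1)+\Bigl(\frac{\ell M}{L}+1\Bigr)-\tau\ell=\frac{\ell}{bL}<\frac1b .
\]
The contribution is a multiple of $1/b$, so it is at most zero.
Hence $Y$ does not have positive surplus.

\medskip
``$\Leftarrow$'':
The cycle $C_F$ together with the copies of $F$ has surplus $L+M-\tau L=1/b$, so every solution meets it.
Replace each solution vertex in $J_u$ by $u$, and each solution vertex in $C_F$ or a private copy of $F$ by any element of $F$.
The result is a hitting set of size at most $k$.
\end{proof}

\section{Conclusion}

We showed that \BDVD is W[1]-complete for the feedback edge number, which settles the case left open in~\cite{BNV,MPP,RBHN}.
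We also located the threshold for the solution size.
Below density one, a small budget makes the problem tractable and few feedback edges do not; above density one, the roles are reversed.

The base of the exponential in Theorem~\ref{thm:fpt} is very large, and it would be good to bring it close to the bases known for \textsc{Feedback Vertex Set}.
We also do not know whether \bdvd with $\tau<1$ has a kernel of size polynomial in $k$ alone.

\appendix
\section{Missing Proof Details}

\subsection{Proof of Lemma~\ref{lem:dp}}

\begin{proof}
We use a nice tree decomposition with an empty root bag in which every edge is introduced exactly once~\cite[Chapter~7]{Book}.
A state at a node records the deleted vertices of the bag, the partition of the other bag vertices according to the trees of the partial forest, and for each class the total weight of the forgotten vertices in its tree.
Its value is the least number of deleted forgotten vertices in a partial solution with this state.
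There are at most $(2(t+1)(n+1))^{t+1}=n^{O(t)}$ states per node.

An introduced vertex is either deleted or forms a new class with stored weight zero.
An introduced edge with a deleted endpoint has no effect.
Otherwise it invalidates the state if its endpoints are in the same class, and merges two classes if they are not.
Forgetting a deleted vertex increases the value by one.
Forgetting a surviving vertex adds its weight to the stored weight of its class; if the class becomes empty, then this sum must be at most $q$.

At a join node we combine two states with the same deleted bag vertices.
Form the bipartite multigraph on the classes of the two states that has one edge for each surviving bag vertex.
The union of the two partial forests is acyclic if and only if this multigraph is.
In that case its components give the new classes, and stored weights and values are added.
Trying all pairs of states takes $n^{O(t)}$ time, and the value at the root is the optimum.
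\end{proof}

\subsection{Proof of Lemma~\ref{lem:branch}}

\begin{proof}
The \emph{core degree} of a vertex is its degree in the core, or zero if it is not in the core.
A vertex of core degree $d$ has \emph{excess} $\max\{d-2,0\}$.
Deleting vertices never increases a core degree.

We first show that deleting a vertex $x$ of core degree $d$ lowers the total excess of the other vertices by at most $d$.
If $d=0$, then the core does not change.
Otherwise, note that the total excess equals $2(|E|-|V|)$, evaluated on the core.
Deleting $x$ lowers $|E|-|V|$ by $d-1$, and the subsequent removal of vertices of degree at most one does not lower it further.
So the total excess drops by at most $2d-2$, of which $d-2$ belonged to $x$.

The algorithm maintains a set $X$ of deleted vertices and a set $K$ of kept vertices, both initially empty.
If all vertices outside $X\cup K$ have core degree at most two in $G-X$, then it lists $X$ and ends the branch.
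Otherwise it takes a vertex outside $X\cup K$ of maximum core degree in $G-X$, and branches on adding it to $X$ or to $K$.
A branch is abandoned once $|X|+|K|>4k$.
Hence at most $2^{4k}$ sets are listed, within the stated time.

Let $|S|\le k$ with $G-S$ a forest.
Follow the branch with $X\subseteq S$ and $K\cap S=\emptyset$ to its end, ignoring the bound on $|X|+|K|$.
Then delete the vertices of $S\setminus X$ one at a time.
Each has core degree at most two, so its deletion lowers the feedback edge number by at most one.
Thus $\fes(G-X)\le k$.

It remains to show $|K|\le3k$, so that this branch is not abandoned.
For $v\in K\cup S$, let $d^*(v)$ be its core degree at the moment it is kept or deleted.
A vertex $v\in K$ has excess $d^*(v)-2\ge1$ when it is kept, and excess zero once all of $S$ is deleted.
For each unit that it loses in between, charge $1/d^*(v)$ to the vertex $x\in S$ whose deletion caused the loss.
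In total, $v$ issues a charge of $(d^*(v)-2)/d^*(v)\ge1/3$.
If $v$ charges $x$, then $x$ was a candidate when $v$ was chosen, so $d^*(x)\le d^*(v)$.
Hence $x$ receives at most $d^*(x)$ charges, each of at most $1/d^*(x)$.
It follows that $|K|/3\le|S|\le k$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:minimal}}

\begin{proof}
Let $C$ be the cactus obtained from $H$, and let $U$ be the set of endpoints of the $d$ deleted edges.
We first extend $U$ to a set $Z$ such that every component of $H-Z$ has at most two neighbors.

Replace the edges of each cycle $Q$ of $C$ by a star with a new center and with leaves $V(Q)$.
The result is a forest $F$.
Every path in $C$ yields a walk in $F$ through the same vertices of $C$.
So if a vertex of $C$ lies on the $F$-path between $a,b\in V(C)$, then it lies on every $a$--$b$ path in $C$.

Let $F'$ be the union of all paths of $F$ with both ends in $U$, including one-vertex paths.
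Within each tree of $F$, it is connected or empty.
Its leaves lie in $U$, so the degrees of its nodes of degree at least three sum to at most $3|U|$.
Let $Z\subseteq V(C)$ consist of $U$, the vertices of $C$ with degree at least three in $F'$, and the $F'$-neighbors of all star centers with degree at least three in $F'$.
Then $|Z|\le4|U|\le8d$.
Call the vertex sets of the components of $H-Z$ \emph{pieces}.
As $U\subseteq Z$, every edge incident with a piece belongs to $C$.

\begin{claim}
Every piece has at most two neighbors, and at most $2|Z|$ pieces have exactly two.
\end{claim}

\begin{claimproof}
Suppose that a piece $P$ has three neighbors $z_1,z_2,z_3\in Z$.
Then $C$ contains a subdivision $Y$ of $K_{1,3}$ with these leaves and with all other vertices in $P$.
Consequently, no vertex of $Z$ is an inner vertex of the $F$-path between two of the $z_i$.
These three $F$-paths therefore form a subdivision of $K_{1,3}$ in $F'$ with leaves $z_1,z_2,z_3$.
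Its center has degree at least three in $F'$ and is not in $Z$, so it is the star center of a cycle $Q$.
Its three neighbors in the subdivision are in $Z$, so they are $z_1,z_2,z_3$.
Thus all leaves of $Y$ lie on $Q$.
As $C$ is a cactus, $Y$ is contained in $Q$, which is impossible because $Y$ has a vertex of degree three.

For each piece with two neighbors, choose a path through the piece that connects them.
These paths form a subdivision of a loopless multigraph on $Z$ without a theta.
In this multigraph, the fundamental cycles of a spanning forest are pairwise edge-disjoint, and each uses a forest edge.
So it has at most $2|Z|$ edges.
\end{claimproof}

\begin{claim}
If a piece $P$ meets $R$, then it has exactly two neighbors and $|R\cap P|\le2$.
\end{claim}

\begin{claimproof}
Let $v\in R\cap P$.
By the minimality of $R$, there is a subdivision $K_v$ of $K_4$ in $H$ that meets $R$ exactly in $v$.
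Call its four vertices of degree three \emph{corners}, and the six paths between them \emph{links}.

Suppose that a corner lies in $P$.
Each other corner is joined to it by three internally disjoint paths, and hence lies in $P\cup N(P)$.
A link that uses an edge not incident with $P$ must then contain two vertices of $N(P)$.
Since $|N(P)|\le2$ and two links share at most one vertex, there is at most one such link.
So five links lie in $C$, and they form a theta, a contradiction.

Hence no corner lies in $P$.
It follows that $P$ has exactly two neighbors $a$ and $b$, and that $K_v$ meets $P$ in the interior of an $a$--$b$ path through $v$.
There is only one such path, because every cycle of $K_v$ contains at least three corners.

Let $C_P\subseteq C$ be the graph formed by the edges incident with $P$.
If $C_P-(R\cap P)$ contained an $a$--$b$ path, then rerouting $K_v$ along it would give a subdivision of $K_4$ in $H-R$.
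So $a$ and $b$ lie in different components of $C_P-(R\cap P)$.
For every $v\in R\cap P$, the path in $K_v$ shows that $v$ has a neighbor in both of these components.
Three such vertices would give a $K_{2,3}$ minor of $C$, and hence a theta in $C$.
\end{claimproof}

The two claims yield $|R|\le|Z|+2\cdot2|Z|\le40d$.
\end{proof}

\end{document}
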